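# SHARP CONCENTRATION OF NORMALIZED SUMS OF NONCORRELATED RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

We determine how closely the distributions of normalized sums of $k$ out of $n$ orthonormal random variables concentrate around their average. In the Lévy distance the optimal rate is $(\log k/k)^{1/4}$, and the logarithm cannot be removed.

**1. Introduction.** Suppose that the components of a random vector $X=(X_1,\dots,X_n)$ are orthonormal:

$$\mathbf E X_iX_j=\delta_{ij},\qquad 1\le i,j\le n. \tag{1.1}$$

Write $\mathcal G=\mathcal G_{n,k}$ for the set of $k$-element subsets of $\{1,\dots,n\}$, $\mu$ for the uniform probability measure on $\mathcal G$, and $\mathbf E_\mu$ for the $\mu$-mean. Put

$$S_\tau=\frac1{\sqrt k}\sum_{j\in\tau}X_j,\qquad F_\tau(x)=\mathbf P\{S_\tau\le x\},\qquad F=\mathbf E_\mu F_\tau .$$

The Lévy distance $L(G,H)$ between distribution functions is the infimum of those $\varepsilon>0$ for which $G(x)\le H(x+\varepsilon)+\varepsilon$ and $H(x)\le G(x+\varepsilon)+\varepsilon$ for all $x$. Throughout, $C$ and $c$ are positive numerical constants which may change from line to line. Bobkov [5] proved that

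$$\mu\{\tau: L(F_\tau,F)\ge\delta\}\le Ck^{3/4}\exp(-ck\delta^8), \tag{1.2}$$

which corresponds to a typical distance of at most $C(\log k/k)^{1/8}$. We improve this as follows.

THEOREM 1.1. *Under* (1.1), *for all $1\le k\le n$ and $\delta>0$,*

$$\mu\{\tau: L(F_\tau,F)\ge\delta\}\le \frac C\delta\exp(-ck\delta^4). \tag{1.3}$$

*In particular, $\mathbf E_\mu L(F_\tau,F)\le C(\log(2k)/k)^{1/4}$.*

The same bound therefore applies to the exceptional sets in the central limit theorems of [5] (Theorems 1.2 and 5.2 there).

Results of this kind go back to Sudakov [14], who considered the sums $\sum\theta_jX_j$ with $\theta$ uniform on the unit sphere. For that model, a bound with exponent of order $n\delta^4$ was obtained in [3]. Random signs were treated in [4], and indices drawn from consecutive intervals in [7]; the monograph [6] gives a general account. For log-concave $X$ and spherical weights, optimal rates were recently found by Hu [11] and Klartag [12]. We know of no earlier improvement of (1.2) under (1.1) alone.

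One might hope to remove the factor $1/\delta$ from (1.3), and with it the logarithm, perhaps by choosing a better center than $F$. This is impossible.

THEOREM 1.2. *Let $n\ge2k$ and $k\ge k_0$, where $k_0$ is a numerical constant. For every $0<\delta\le c$, there is a mean zero vector $X$ satisfying* (1.1) *such that, for every distribution function $H$,*

$$\mu\{\tau: L(F_\tau,H)\ge\delta\}\ge\min\Big\{\frac12,\ \frac1\delta\exp(-Ck\delta^4)\Big\}. \tag{1.4}$$

*In particular, for a suitable $X$, we have $L(F_\tau,F)\ge c(\log k/k)^{1/4}$ for at least half of all $\tau$.*

When $k$ is close to $n$, the sums share most of their terms and the concentration is stronger. The correct exponent can be found in the whole range. For $1\le k<n$, put

$$m=\min\{k,n-k\},\qquad \sigma=\sqrt{m/k},\qquad \Lambda(\delta)=k\delta^4+\frac{k^2\delta^6}{m}.$$

THEOREM 1.3. (a) *Under* (1.1), *$L(F_\tau,F)\le(2m/k)^{1/3}$ for every $\tau$, and for all $\delta>0$,*

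$$\mu\{\tau: L(F_\tau,F)\ge\delta\}\le C\Big(1+\frac\sigma\delta\Big)e^{-c\Lambda(\delta)}. \tag{1.5}$$

(b) *Let $m\ge m_0$, where $m_0$ is a numerical constant, and $0<\delta\le c(m/k)^{1/3}$. There is a mean zero vector $X$ satisfying* (1.1) *such that, for every distribution function $H$,*

$$\mu\{\tau: L(F_\tau,H)\ge\delta\}\ge c\,e^{-C\Lambda(\delta)}.$$

The proof of (1.2) in [5] goes through characteristic functions. We instead write test functions as differences of convex functions and apply Talagrand's inequality. This device is familiar from the work of Guionnet and Zeitouni [10] on random matrices, and convex concentration was applied to random sums by Grzybowski [9].

Section 2 contains a maximal inequality for convex functions on $\mathcal G$, from which the upper bounds are derived in Section 3. The lower bounds come from lattice distributions and are proved in Sections 4 and 5. In Section 6 we discuss the mean distance, including one regime with $k/n\to1$ in which a logarithmic gap remains.

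**2. Convex functions on slices of the discrete cube.** We identify $\tau$ with its indicator vector in $\{0,1\}^n$ and use two known results. The first is a consequence of Talagrand's inequality for permutations [15], stated in [1], Theorem 3.1. If $f$ is convex on $\mathbf R^n$ with Euclidean Lipschitz constant at most $\ell$, then

$$\mu\{|f-\mathbf E_\mu f|\ge t\}\le2\exp(-ct^2/\ell^2),\qquad t>0. \tag{2.1}$$

The second is the Poincaré inequality of Diaconis and Shahshahani [8] (see also [5], (2.1)). For every $f$ on $\mathcal G$,

$$\operatorname{Var}_\mu f\le\frac1{2n}\,\mathbf E_\mu\sum_{i\in\tau,\,j\notin\tau}\big(f(\tau)-f(\tau-e_i+e_j)\big)^2,$$

where $(e_i)$ is the standard basis.

By symmetry, the right-hand side is unchanged if we keep only the positive differences and replace $1/(2n)$ by $1/n$. Suppose that $f$ is convex on $\mathbf R^n$, and let $y=\partial f(\tau)$ be any subgradient at $\tau$. Then $f(\tau)-f(\tau-e_i+e_j)\le y_i-y_j$, and $\sum_{i<j}(y_i-y_j)^2\le n|y|^2$. Hence (cf. [13]),

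$$\operatorname{Var}_\mu f\le\mathbf E_\mu|\partial f|^2. \tag{2.2}$$

Together, (2.1) and (2.2) give a union bound in which the functions are counted according to the size of their gradients.

LEMMA 2.1. *Let $(f_i)$ be a countable family of convex functions on $\mathbf R^n$, with subgradients satisfying $|\partial f_i(\tau)|\le1$ for all $\tau\in\mathcal G$. If $\sum_i\mathbf E_\mu|\partial f_i|^2\le B$, where $B\ge1$, then*

$$\mu\Big\{\sup_i|f_i-\mathbf E_\mu f_i|>t\Big\}\le CBe^{-ct^2},\qquad t>0.$$

PROOF. We may assume that the family is finite, that $\mathbf E_\mu f_i=0$, and that $t$ exceeds a large numerical constant. Put $v_i=\mathbf E_\mu|\partial f_i|^2\le1$. By (2.2), the functions with $v_i=0$ may be discarded. For nonempty $A\subset\mathcal G$, define

$$f_i^A(\theta)=\max_{\tau\in A}\big[f_i(\tau)+\langle\partial f_i(\tau),\theta-\tau\rangle\big].$$

This function is convex, does not exceed $f_i$, and equals $f_i$ on $A$. Its Lipschitz constant is at most $\max_A|\partial f_i|$.

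For the upper tails, split the indices into at most $B+1$ groups, each with $\sum v_i\le2$. For a given group, $g=\max_i f_i^{\mathcal G}$ is convex and 1-Lipschitz, and $\mathbf E_\mu g\le(\sum\operatorname{Var}_\mu f_i)^{1/2}\le\sqrt2$. Applying (2.1) to each group, we get

$$\mu\{\max_if_i>t\}\le 2(B+1)e^{-ct^2}.$$

For the lower tails, we use a standard minorant argument (cf. [2]). Fix $i$. By Chebyshev's inequality and (2.2), the set

$$A=\{|\partial f_i|\le2\sqrt{v_i},\ f_i\ge-2\sqrt{v_i}\}$$

has measure at least $1/2$. The function $g=f_i^A$ is $2\sqrt{v_i}$-Lipschitz and is at least $-2\sqrt{v_i}$ on $A$. Therefore (2.1) forces $\mathbf E_\mu g\ge-C\sqrt{v_i}\ge-t/2$. Using (2.1) again,

$$\mu\{f_i<-t\}\le\mu\{g-\mathbf E_\mu g<-t/2\}\le2e^{-ct^2/v_i}\le2v_ie^{-ct^2}.$$

The last step holds because $e^{-a/v}\le ve^{-a}$ for $a\ge1$ and $0<v\le1$. Summation over $i$ completes the proof. $\square$

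**3. Proving Theorems 1.1 and 1.3(a).** For $\theta\in\mathbf R^n$, write $S_\theta=\langle\theta,X\rangle/\sqrt k$. Put $Z=0$ if $k\le n/2$, and $Z=(X_1+\dots+X_n)/\sqrt k$ otherwise. By (1.1),

$$\mathbf E(S_\tau-Z)^2=\sigma^2,\qquad\tau\in\mathcal G. \tag{3.1}$$

Fix $a>0$. For $x\in a\mathbf Z$, introduce the random convex functions

$$\varphi_x(s)=(s-x-a)_+1_{\{Z\le x\}}+(x-2a-s)_+1_{\{Z>x\}},$$

$$\psi_x(s)=(s-x-2a)_+1_{\{Z\le x\}}+(x-a-s)_+1_{\{Z>x\}},$$

and set $u_x=1_{\{Z>x\}}+(\varphi_x-\psi_x)/a$. This function rises linearly from 0 to 1 on $[x+a,x+2a]$ if $Z\le x$, and on $[x-2a,x-a]$ if $Z>x$. In both cases,

$$1_{\{s>x+2a\}}\le u_x(s)\le1_{\{s>x-2a\}}. \tag{3.2}$$

The functions $f_x(\theta)=\mathbf E\varphi_x(S_\theta)$ and $g_x(\theta)=\mathbf E\psi_x(S_\theta)$ are convex on $\mathbf R^n$. The dependence on $Z$ was chosen to keep their gradients small.

LEMMA 3.1. *Let $p=\min\{1,\sigma^2/a^2\}$. The subgradients of $f_x$ may be chosen so that, for all $\tau\in\mathcal G$,*

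$$|\partial f_x(\tau)|^2\le\frac pk,\qquad\sum_{x\in a\mathbf Z}|\partial f_x(\tau)|^2\le\frac pk\Big(1+\frac{2\sigma}a\Big).$$

*The same holds for $g_x$.*

PROOF. Take $\partial f_x(\tau)=k^{-1/2}\mathbf E[\varphi_x'(S_\tau)X]$, where $\varphi_x'$ is the right derivative. We have $|\varphi_x'|\le1$, and $\varphi_x'(s)=0$ unless $|s-Z|\ge|x-Z|+a$. The same is true of $\psi_x'$. Put $T=|S_\tau-Z|$. By Bessel's inequality,

$$k|\partial f_x(\tau)|^2\le\mathbf E\,\varphi_x'(S_\tau)^2\le p_x:=\mathbf P\{T\ge|x-Z|+a\}.$$

By (3.1), $p_x\le p$. When $T\ge a$, at most $2T/a-1$ points $x\in a\mathbf Z$ satisfy $|x-Z|\le T-a$. Since $2y-1\le y^2$,

$$\sum_xp_x\le\mathbf E\Big(\frac{2T}a-1\Big)1_{\{T\ge a\}}\le\min\Big\{\frac{2\sigma}a,\frac{\sigma^2}{a^2}\Big\}\le p\Big(1+\frac{2\sigma}a\Big).\qquad\square$$

PROOF OF THEOREM 1.3(a). Apply Lemma 2.1 to all the functions $\sqrt{k/p}\,f_x$ and $\sqrt{k/p}\,g_x$, with $t=a^2\sqrt{k/p}$. Outside a set of measure at most $C(1+\sigma/a)\exp(-cka^4/p)$, every $f_x(\tau)$ and $g_x(\tau)$ lies within $a^2$ of its mean. For such $\tau$,

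$$|\mathbf Eu_x(S_\tau)-\mathbf E_\mu\mathbf Eu_x(S_\tau)|\le2a,\qquad x\in a\mathbf Z.$$

By (3.2), it follows that for all $x\in a\mathbf Z$,

$$F(x-2a)\le F_\tau(x+2a)+2a,\qquad F_\tau(x-2a)\le F(x+2a)+2a.$$

By monotonicity, $L(F_\tau,F)\le5a$. Taking $a=\delta/6$ and noting that $ka^4/p\ge\Lambda(a)/2$, we obtain (1.5).

Finally, $\mathbf E(S_\tau-S_{\tau'})^2\le2m/k$ for all $\tau,\tau'\in\mathcal G$. Chebyshev's inequality with $\varepsilon=(2m/k)^{1/3}$ gives $F_\tau(x)\le F_{\tau'}(x+\varepsilon)+\varepsilon$, and likewise with $\tau$ and $\tau'$ interchanged. Averaging over $\tau'$ yields $L(F_\tau,F)\le\varepsilon$. $\square$

PROOF OF THEOREM 1.1. We may assume $k<n$ and $\delta\le1$. Then (1.3) follows from (1.5), since $\sigma\le1$. For the mean, use $\mathbf E_\mu L\le\delta+\mu\{L\ge\delta\}$ with $\delta$ a large multiple of $(\log(2k)/k)^{1/4}$. $\square$

**4. Lattice examples.** We first note that an upper bound on the covariance is enough for our constructions. Given a random vector $Y$ in $\mathbf R^n$, let $G_\tau$ denote the distribution function of $k^{-1/2}\sum_{j\in\tau}Y_j$.

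LEMMA 4.1. *Let $\mathbf EY=0$ and $\mathbf E\langle Y,\theta\rangle^2\le|\theta|^2$ for all $\theta$, and let $0<\delta<1$. There is a mean zero vector $X$ satisfying* (1.1) *with the following property. Whenever $L(G_\tau,G_{\tau'})\ge4\delta$, no distribution function is at distance less than $\delta$ from both $F_\tau$ and $F_{\tau'}$.*

PROOF. Let $\Sigma$ be the covariance matrix of $Y$, and let $\zeta$ be a vector of independent random signs. Toss an independent coin, and put $X=Y$ with probability $1-\delta$ and $X=\delta^{-1/2}(I-(1-\delta)\Sigma)^{1/2}\zeta$ otherwise. Then $X$ has mean zero and satisfies (1.1), and $L(F_\tau,G_\tau)\le\delta$ for all $\tau$. Now use the triangle inequality. $\square$

We also need a standard local estimate for the hypergeometric distribution.

LEMMA 4.2. *In a set of size $N$, let $U$ be the size of the intersection of a uniformly random $n_1$-subset with a fixed $n_2$-subset. Assume $n_1\le N/2$, $n_2\le3N/4$ and $\lambda:=n_1n_2/N\ge3$. Then $\mathbf EU=\lambda$, $\operatorname{Var}U\le\lambda$, and for all integers $\ell$ with $|\ell-\lambda|\le\lambda/6$,*

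$$\frac c{\sqrt\lambda}\,e^{-8(\ell-\lambda)^2/\lambda}\le\mathbf P\{U=\ell\}\le\frac C{\sqrt\lambda}.$$

PROOF. The first two assertions are classical. Put $p=n_1/N\le1/2$ and $b(r,i)=\binom rip^i(1-p)^{r-i}$. Suppose that $rp\ge1$ and $|i-rp|\le rp/2$. By Stirling's formula, $b(r,i)$ is within numerical factors of $(rp)^{-1/2}e^{-rD}$, where $D$ is the relative entropy of the Bernoulli law with parameter $i/r$ with respect to the one with parameter $p$. Bounding $D$ by the $\chi^2$-distance gives $0\le rD\le2(i-rp)^2/(rp)$. Apply this to the three factors in

$$\mathbf P\{U=\ell\}=\frac{b(n_2,\ell)\,b(N-n_2,n_1-\ell)}{b(N,n_1)}.$$

The corresponding values of $rp$ are $\lambda$, $n_1-\lambda$ and $n_1$, and $n_1-\lambda\ge n_1/4\ge\lambda/3$. The claim follows. $\square$

Both of our examples are built from one vector. Let $J\subset\{1,\dots,n\}$ have size $\nu$, let $1\le d<\nu$, and let $R$ be a uniformly random $d$-subset of $J$. Put

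$$\xi=1_R-q1_J,\qquad q=d/\nu. \tag{4.1}$$

Then $\mathbf E\xi=0$ and $\sum_j\xi_j=0$. The covariance matrix of $\xi$ is $q(\nu-d)/(\nu-1)$ times the orthogonal projection onto the zero-sum vectors supported in $J$. Hence

$$\mathbf E\langle\xi,\theta\rangle^2\le q\sum_{j\in J}\theta_j^2. \tag{4.2}$$

For any set of indices $\rho$,

$$\sum_{j\in\rho}\xi_j=|R\cap\rho|-qu,\qquad u=|J\cap\rho|. \tag{4.3}$$

Thus the sum lives on a translate of the integers, and its distribution depends on $\rho$ only through $u$.

PROOF OF THEOREM 1.3(b). If $m_0$ is large, the value $\delta=k^{-1/2}$ is in the admissible range, and $\Lambda(k^{-1/2})\le2$. So it suffices to treat $\delta\ge k^{-1/2}$. We take $m_0\ge512$ and put

$$h=16\delta,\qquad\lambda_0=\min\{kh^2,m/2\}\ge256.$$

In (4.1), choose $\nu=\lfloor n\lambda_0/m\rfloor\le n/2$ and $d=\lfloor n/(2m)\rfloor$. With $\lambda=m\nu/n$, we have

$$\lambda_0-\tfrac12\le\lambda\le\lambda_0,\qquad\tfrac14\le q\lambda\le\tfrac12 .$$

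Let $\rho=\tau$ if $k\le n/2$, and let $\rho$ be the complement of $\tau$ otherwise. Under $\mu$, it is a uniformly random $m$-subset. Let $Y=\pm\sqrt k\,h\,\xi$ on an independent event of probability $p=\lambda/(kh^2)\le1$, and $Y=0$ elsewhere. The sign is plus if $k\le n/2$ and minus otherwise. By (4.2), $Y$ satisfies the hypotheses of Lemma 4.1, because $pkh^2q=q\lambda\le1$. By (4.3), the normalized sum over $\tau$ equals $h(|R\cap\rho|-qu)$ with probability $p$, and 0 otherwise.

Suppose $u\le7\lambda/6$, so that $qu\le3/4$. Then

$$G_\tau(x)=1-p+pz(u),\qquad0\le x<h/4,$$

where $z(u)=\mathbf P\{R\cap\rho=\varnothing\}=\binom{\nu-u}d/\binom\nu d$. We have $z(u)\ge1-qu\ge1/4$ and $z(u+1)\le(1-q)z(u)$. Hence $z(u)-z(u+1)\ge q/4$. Also, $pq\ge1/(4kh^2)$. So, if $\tau$ and $\tau'$ have counts $u<u'\le7\lambda/6$, then

$$L(G_\tau,G_{\tau'})\ge\min\Big\{\frac h4,\ \frac{u'-u}{16kh^2}\Big\}. \tag{4.4}$$

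Put $w=2kh^3$. If the constant in the condition $\delta\le c(m/k)^{1/3}$ is small, then $w\le\lambda/12$. Also $\sqrt\lambda\le\lambda/12$. By Lemma 4.2, each of the sets

$$A=\{\tau:w\le\lambda-u\le w+\sqrt\lambda\},\qquad A'=\{\tau:w\le u-\lambda\le w+\sqrt\lambda\}$$

has measure at least $c\exp(-16w^2/\lambda)\ge c\,e^{-C\Lambda(\delta)}$. By (4.4), $L(G_\tau,G_{\tau'})\ge4\delta$ for all $\tau\in A$ and $\tau'\in A'$. Take $X$ from Lemma 4.1. For any $H$, the set $\{\tau:L(F_\tau,H)\ge\delta\}$ then contains $A$ or $A'$. $\square$

**5. Theorem 1.2 and the logarithmic factor.** We now mix about $\log k$ lattice distributions with slightly different spacings. Each lattice is shifted by an amount depending on $\tau$. The spacings are chosen so that, whatever the shifts, many of the lattices nearly meet at some point. The next lemma is a variant of the classical Sidon property of lacunary sequences. Here $\|y\|$ is the distance from $y$ to the nearest integer.

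LEMMA 5.1. *Let $K\ge2$ and $M\ge1$ be integers, and let $0<h\le K^{-M-1}$. Define $h_s\in[h/2,h]$ by*

$$\frac1{h_s}=\frac1h+K^s,\qquad s=1,\dots,M.$$

*For any real $\alpha_1,\dots,\alpha_M$, there is $x\in[0,1]$ such that $\|x/h_s-\alpha_s\|\le2/K$ for all $s$.*

PROOF. We may assume $0\le\alpha_s<1$. Put $y=\sum_{s=1}^M\lfloor K\alpha_s\rfloor K^{-s-1}$. Modulo 1, both $K^sy$ and $\alpha_s$ lie in the interval of length $1/K$ with left endpoint $\lfloor K\alpha_s\rfloor/K$. Take $x=h\lfloor y/h\rfloor$. Then $x/h_s\equiv K^sx$ modulo 1, and $|K^sx-K^sy|\le K^Mh\le1/K$. $\square$

PROOF OF THEOREM 1.2. Let $K\ge20$ be a numerical integer constant, to be fixed below, and let $k$ be large in terms of $K$. Put

$$M=\Big\lfloor\frac{\log k}{8\log K}\Big\rfloor,\qquad\nu=\Big\lfloor\frac nM\Big\rfloor,\qquad\lambda=\frac{k\nu}n,\qquad d=\Big\lceil\frac\nu{\sqrt\lambda}\Big\rceil,\qquad h=\frac12\lambda^{-1/4}.$$

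Then $M\ge2$ and $k/(2M)\le\lambda\le k/M$. The ratio $q=d/\nu$ satisfies $\lambda^{-1/2}\le q\le2\lambda^{-1/2}$. Moreover,

$$c\,(\log k/k)^{1/4}\le h\le K^{-M-1}, \tag{5.1}$$

with $c$ depending on $K$ only. Let $h_s$ be as in Lemma 5.1.

Choose disjoint sets $J_1,\dots,J_M\subset\{1,\dots,n\}$ of size $\nu$, and let $\xi^{(s)}=1_{R_s}-q1_{J_s}$ be the corresponding vectors (4.1). Pick $s$ uniformly from $\{1,\dots,M\}$, independently of these vectors, and put $Y=\sqrt k\,h_s\,\xi^{(s)}$. By (4.2),

$$\mathbf E\langle Y,\theta\rangle^2\le\frac{kh^2q}M|\theta|^2\le\frac k{2M\lambda}|\theta|^2\le|\theta|^2 .$$

Write $u_s=|J_s\cap\tau|$. By (4.3), $G_\tau$ is the equal-weight mixture of the laws of $h_s(|R_s\cap\tau|-qu_s)$. The $s$th of these is supported on the lattice $h_s(\mathbf Z-qu_s)$.

Fix an arbitrary $\tau'\in\mathcal G$, with counts $u_s'$. Call $s$ *good* for $\tau$ if

$$|u_s-\lambda|\le3\sqrt\lambda\quad\text{and}\quad\|q(u_s-u_s')\|\ge10/K.$$

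STEP 1. *For at least half of all $\tau$, at least half of the indices $s$ are good.*

By Chebyshev's inequality, the first condition fails with probability at most $1/9$. As $\ell$ runs over the integers with $|\ell-\lambda|\le3\sqrt\lambda$, the numbers $q\ell$ stay in an interval of length at most 12. This interval meets at most 14 of the intervals of length $20/K$ centered at the points of $qu_s'+\mathbf Z$. Each of those contains $q\ell$ for at most $20\sqrt\lambda/K+1$ values of $\ell$. By the upper bound in Lemma 4.2,

$$\mu\{\tau:s\text{ is not good}\}\le\frac19+14C\Big(\frac{20}K+\frac1{\sqrt\lambda}\Big).$$

We fix $K$ so that this is at most $1/4$ for all large $k$. The claim follows from Markov's inequality.

STEP 2. *If at least half of the indices are good for $\tau$, then $L(G_\tau,G_{\tau'})\ge c_1h$, with a numerical $c_1\in(0,1)$.*

Apply Lemma 5.1 with $\alpha_s=-qu_s$ for good $s$, and $\alpha_s=\frac12-qu_s'$ for the others. The resulting point $x\in[0,1]$ satisfies $\|x/h_s+qu_s'\|\ge8/K$ for every $s$. Therefore

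$$G_{\tau'}\text{ is constant on }(x-4h/K,\ x+4h/K). \tag{5.2}$$

For good $s$, on the other hand, there is an integer $\ell$ such that $h_s(\ell-qu_s)$ lies within $2h/K$ of $x$. In particular, $|\ell-qu_s|\le4/h=8\lambda^{1/4}$. The variable $|R_s\cap\tau|$ is hypergeometric, with $N=\nu$, $n_1=d\le\nu/2$ and $n_2=u_s\le7\lambda/6\le3\nu/4$. Its mean $qu_s$ lies between $\frac12\sqrt\lambda$ and $3\sqrt\lambda$. Lemma 4.2 thus gives

$$\mathbf P\{|R_s\cap\tau|=\ell\}\ge c\lambda^{-1/4}=2ch.$$

Averaging over $s$, we obtain

$$G_\tau(x+2h/K)-G_\tau(x-3h/K)\ge ch.$$

If $L(G_\tau,G_{\tau'})<\varepsilon<h/K$, then by (5.2) the left-hand side is at most $2\varepsilon$. Hence $L(G_\tau,G_{\tau'})\ge\min\{1/K,c/2\}\,h$.

STEP 3. Put $\delta_0=c_1h/4$, and take $X$ from Lemma 4.1 with $\delta=\delta_0$. Let $H$ be any distribution function. Either $L(F_\tau,H)\ge\delta_0$ for all $\tau$, or there is $\tau'$ with $L(F_{\tau'},H)<\delta_0$. In the second case we apply Steps 1 and 2 to this $\tau'$. In both cases,

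$$\mu\{\tau:L(F_\tau,H)\ge\delta_0\}\ge\tfrac12 .$$

By (5.1), $\delta_0\ge c(\log k/k)^{1/4}$. This proves the last assertion of the theorem, and (1.4) for $\delta\le\delta_0$.

For $\delta_0<\delta\le c$, use Theorem 1.3(b) with $m=k$. It gives the lower bound $c\exp(-Ck\delta^4)$. In this range $k\delta^4\ge c\log k$ and $1/\delta\le k$. So, after increasing $C$, the bound is at least $\delta^{-1}\exp(-Ck\delta^4)$. $\square$

**6. The mean distance.** Let $D(n,k)$ be the supremum of $\mathbf E_\mu L(F_\tau,F)$ over all $X$ satisfying (1.1). We write $\asymp$ for equality up to numerical factors.

COROLLARY 6.1. *If $m=\min\{k,n-k\}$ exceeds a numerical constant, then*

$$D(n,k)\asymp\Big(\frac{\log k}k\Big)^{1/4}\quad\text{for }k\le n/2,\qquad\qquad D(n,k)\asymp\frac{m^{1/6}}{k^{1/3}}\quad\text{for }m\le\sqrt k.$$

*In the remaining range, where $k>n/2$ and $m>\sqrt k$,*

$$c\,k^{-1/4}\le D(n,k)\le C\,k^{-1/4}\log^{1/4}(2m/\sqrt k). \tag{6.1}$$

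PROOF. The first relation follows from Theorems 1.1 and 1.2.

If $m\le\sqrt k$, put $\delta_1=m^{1/6}k^{-1/3}$. Then $\sigma\le\delta_1\le(m/k)^{1/3}$ and $\Lambda(\delta_1)\le2$. By (1.5), $\mu\{L\ge t\delta_1\}\le Ce^{-ct^6}$ for $t\ge1$, which gives the upper bound. Theorem 1.3(b) with $\delta=c\delta_1$ gives the lower bound.

If $m>\sqrt k$, put $\delta_1=k^{-1/4}$. Again $\delta_1\le(m/k)^{1/3}$ and $\Lambda(\delta_1)\le2$, so the lower bound follows in the same way. Now (1.5) gives $\mu\{L\ge t\delta_1\}\le C(m/\sqrt k)^{1/2}e^{-ct^4}$ for $t\ge1$, and integration yields the upper bound. $\square$

The logarithm in (6.1) is needed as long as $n-k$ is proportional to $k$. Indeed, the vector $Y$ of Section 5, constructed for the pair $(n,m)$, has coordinates summing to zero. The normalized sum of $-Y$ over $\tau$ is therefore $\sigma$ times the normalized sum of $Y$ over the complement of $\tau$. Multiplying two random variables by $\sigma\le1$ leaves their Lévy distance at least $\sigma$ times its former value. Thus Step 3 gives $D(n,k)\ge c\sigma(\log m/m)^{1/4}$.

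When $\sqrt k\ll n-k\ll k$, the exponent $\Lambda(\delta)$ is still optimal by Theorem 1.3, but we have not determined whether the logarithmic factor in (6.1) is necessary.
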